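\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,linkcolor=black,urlcolor=black,citecolor=black]{hyperref}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inpro}[3][{}]{\langle #2 , #3 \rangle_{#1}}
\newcommand{\norm}[2][{}]{\| #2 \|_{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}

\title[The HEIDIH error estimate by sine series]{An elementary proof of the error estimate for the heat modulated infinite dimensional Heston model}
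\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benth, Lord, Di Nunno and Petersson proved a pointwise mean square error estimate for a fully discrete approximation of the heat modulated infinite dimensional Heston (HEIDIH) model. Their proof rests on maximum norm estimates for parabolic finite element methods and on entropy numbers of weighted embeddings. A short proof that needs neither is given. The scheme is computed exactly on a sine wave, and the waves are summed with the Cauchy--Schwarz inequality. The resulting deterministic bound controls all sources of error at once. The argument uses fewer hypotheses, attains the endpoint convergence rates and removes a factor proportional to the length of the computational domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main approximation theorem of Benth, Lord, Di Nunno and Petersson \cite[Theorem~5.8]{BLDP22}. We recall their model and their result, and then explain where the simplification comes from.

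\subsection{The HEIDIH model}

Let $X(t,x)$ be the price at time $t \in [0,T]$ of a forward contract with time to maturity $x \ge 0$. In the Heston framework of Benth and Simonsen \cite{BS18}, the volatility of $X$ is an Ornstein--Uhlenbeck process $Y$ in a Hilbert space $\cH$ of functions on $\R^+$. The HEIDIH model of \cite{BLDP22} takes $Y$ to solve a stochastic heat equation; see \cite{K24} for an affine analogue. Convergence rates are obtained in \cite{BLDP22} for the system
\begin{equation}
\label{eq:system}
\begin{dcases}
\dd X(t) = \partial_x X(t) \dd t + Y(t) \inpro[\cH]{\eta}{\mathrm{d} B(t)}, \\
\dd Y(t) = a \Delta Y(t) \dd t + \dd W(t), \qquad Y(t,0) = 0.
\end{dcases}
\end{equation}
Here $a > 0$, $\eta \in \cH$ is a unit vector, and $B$ and $W$ are independent cylindrical Wiener processes, colored in space.

\subsection{The error estimate}

The approximation $X_D^{h,k}$ of \cite{BLDP22} truncates the heat equation to $(0,D)$ and discretizes it by linear finite elements of width $h$ and backward Euler steps of length $k$, with the noise sampled at the nodes. The price is then computed by finite differences on the grid $(t_n,x_j) = (nk,jk)$. Let $T \ge 1$ and let $s_W > 1/2$ be the Sobolev regularity of the reproducing kernel Hilbert space (RKHS) of $W$. Theorem~5.8 of \cite{BLDP22} states that for all $s_1 < 1/2$ and $s_2 < \min(s_W,2)$,
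\begin{equation}
\label{eq:original}
\max_{t_n, x_j \le T} \E\big[|X(t_n,x_j) - X_D^{h,k}(t_n,x_j)|^2\big]^{1/2} \le C \big(k^{s_1} + h^{2s_1} + D h^{s_2} + e^{-(D+k-2T)^2/(8aT)}\big),
\end{equation}
with $C$ independent of $h,k \in (0,1]$ and $D \ge 2T-k$.

The proof there treats H\"older regularity of $Y$, localization, the finite element error and noise interpolation separately. The first three are summed over a special orthonormal basis with $\sum_j \norm[L^\infty]{e_j}^2 < \infty$. The third also uses the maximum norm theory of Crouzeix, Larsson and Thom\'ee \cite{CLT94}, and the fourth uses the entropy number estimates of Haroske and Triebel \cite{HT94}. We know of no other proof.

\subsection{Contributions of this paper}

The error at a single point is a stochastic integral of a linear functional. The Hilbert--Schmidt norm of a functional equals its operator norm, so it is enough to test the scheme on one function at a time, and no basis of the RKHS has to be chosen. Starting from this observation, we
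\begin{enumerate}[label=(\roman*)]
\item replace the four estimates above by \textit{one deterministic estimate} (Proposition~\ref{prop:deterministic}), which is proved directly with sine series.
\end{enumerate}
Besides the It\^o isometry and Parseval's identity, its proof and application need only the Sobolev embedding on the unit interval. With no further work, we
\begin{enumerate}[label=(\roman*), resume]
\item obtain a \textit{stronger bound under weaker hypotheses} (Theorem~\ref{thm:main}), in which the right hand side of \eqref{eq:original} is replaced by
\begin{equation*}
C \big(k^{1/2} + h^{\min(s_W,1)} + e^{-(D-2T)_+^2/(4aT)}\big).
\end{equation*}
\end{enumerate}
Comparing exact and discrete heat kernels mode by mode is a classical technique in this field \cite{G99,MM05,W05}. Section~\ref{sec:discussion} describes what we take from that literature.

\subsection{Outline}

Section~\ref{sec:preliminaries} fixes notation and proves a lemma on Sobolev functions. Section~\ref{sec:model} states our assumption and writes the model pointwise. The error analysis is in Section~\ref{sec:numerical}, and related work is discussed in Section~\ref{sec:discussion}.

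\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation}

We fix $a > 0$, $T \ge 1$ and $s \in (1/2,1]$. As in \cite{BLDP22}, the discretization parameters satisfy $h,k \in (0,1]$ and $D \ge 2T-k$, with $T/k$ and $D/h$ in $\N = \{1,2,\ldots\}$. In particular $D \ge 1$. Constants implied by $\lesssim$ depend only on $a$, $T$, $s$ and the data of the model. We set
\begin{equation*}
\rho := k^{1/2} + h^s + e^{-(D-2T)_+^2/(4aT)}, \qquad \epsilon := \max(h,k^{1/2}), \qquad \omega(\xi) := \min(1,\epsilon \xi).
\end{equation*}
Evaluation at $x$ is denoted by $\delta_x$, and piecewise linear interpolation at the nodes $0,h,2h,\ldots,D$ by $I_h$. The inner product and norm of $L^2(0,D)$ are written without subscripts, and functions on $\R^+$ are restricted to $[0,D]$ when needed. For $j \in \N$ and $v \in L^2(0,D)$, let
\begin{equation*}
\xi_j := \pi j/D, \qquad \phi_j(x) := \sin(\xi_j x), \ x \in \R, \qquad v_j := \sqrt{2/D}\, \inpro{v}{\phi_j}.
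\end{equation*}
Then $v = \sqrt{2/D} \sum_j v_j \phi_j$ and $\norm{v}^2 = \sum_j v_j^2$. If $v \in H_0^1(0,D)$, also $\norm{v'}^2 = \sum_j \xi_j^2 v_j^2$.

\subsection{Fractional Sobolev spaces}

For an interval $J$, the space $H^s(J)$ has the norm $(\norm[L^2(J)]{v}^2 + [v]_J^2)^{1/2}$, where
\begin{equation*}
[v]_J^2 := \int_J \int_J \frac{|v(x)-v(y)|^2}{|x-y|^{1+2s}} \dd x \dd y \ \text{ if } s < 1, \qquad [v]_J^2 := \int_J |v'|^2 \dd x \ \text{ if } s = 1.
\end{equation*}
On $\R$ this norm is equivalent to the one defined by the Fourier transform \cite[Proposition~3.4]{DPV12}. We write $H^s := H^s(\R^+)$.

The Sobolev embedding $H^s(0,1) \hookrightarrow C([0,1])$, see \cite[Theorem~8.2]{DPV12} for $s<1$, gives $\norm[L^\infty]{v} \lesssim \norm[H^s]{v}$ by translation. It also controls the oscillation $\osc_J v := \sup_J v - \inf_J v$. Indeed, if $\bar v$ is the mean of $v$ over $(0,1)$, then $\norm[L^2(0,1)]{v - \bar v} \le [v]_{(0,1)}$ by Jensen's inequality, so the embedding applied to $v - \bar v$ yields $\osc_{(0,1)} v \lesssim [v]_{(0,1)}$. By scaling, for every bounded interval $J \subset \R^+$,
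\begin{equation}
\label{eq:oscillation}
(\osc_J v)^2 \lesssim |J|^{2s-1} [v]_J^2.
\end{equation}
Note that $\sum_J [v]_J^2 \le \norm[H^s]{v}^2$ for any family of disjoint intervals.

\begin{lemma}
\label{lem:sobolev}
If $\norm[H^s]{v} \le 1$, then $\norm{v - I_h v}^2 \lesssim h^{2s}$ and $\sum_{j} \omega(\xi_j)^2 v_j^2 \lesssim \epsilon$.
\end{lemma}

\begin{proof}
On each mesh cell $J$ we have $|v - I_h v| \le \osc_J v$, so the first claim follows by summing \eqref{eq:oscillation}.

For the second, divide $[0,D]$ into $\lceil D/\epsilon \rceil$ equal cells $J$, so that $\epsilon/2 \le |J| \le \epsilon$. Let $g$ be linear on each cell, equal to $v$ at the interior division points and zero at $0$ and $D$. On $J$, both $|v-g|$ and $|J||g'|$ are at most $d_J$, where $d_J := 2 \norm[L^\infty]{v}$ for the first and last cell and $d_J := \osc_J v$ for the others. By \eqref{eq:oscillation}, $\sum_J d_J^2 \lesssim 1$. Hence
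\begin{equation*}
\sum_j \omega(\xi_j)^2 v_j^2 \le 2 \sum_j \big( (v_j - g_j)^2 + \epsilon^2 \xi_j^2 g_j^2 \big) = 2 \norm{v-g}^2 + 2 \epsilon^2 \norm{g'}^2 \lesssim \epsilon \sum_J d_J^2 \lesssim \epsilon. \qedhere
\end{equation*}
\end{proof}

\section{Cylindrical Wiener processes and the HEIDIH model}
\label{sec:model}

All Wiener processes are taken with respect to one filtration $(\cF_t)_{t \in [0,T]}$ satisfying the usual conditions. Let $q$ be the covariance kernel of $W$ and $H_q$ its RKHS on $\R^+$. That is, $W(t,x) = \sum_j \beta_j(t) e_j(x)$, where $(e_j)$ is an orthonormal basis of the separable space $H_q$ and $(\beta_j)$ are independent standard Wiener processes.

\begin{assumption}
\label{ass:main}
The embedding $H_q \hookrightarrow H^s$ is continuous. The initial value $Y(0)$ is an $\cF_0$-measurable element of $H^s$ with $\E[\norm[H^s]{Y(0)}^2] < \infty$.
\end{assumption}

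\begin{remark}
\label{rem:hypotheses}
The hypotheses of \cite[Theorem~5.8]{BLDP22} imply Assumption~\ref{ass:main} with $s = \min(s_W,1)$. They place $Y(0)$ in a subspace of $H^1$. They also require that $q$ be defined on $\R \times \R$ and that $v \mapsto (1+x^2)^\alpha v$ be bounded from $H_q(\R)$ to $H^{s_W}(\R)$ for some $\alpha > 0$. Multiplication by $(1+x^2)^{-\alpha}$ is bounded on $H^{s_W}(\R)$, and each element of $H_q$ extends to an element of $H_q(\R)$ of the same norm, so $H_q \hookrightarrow H^s$. We do not use the Hilbert--Schmidt embedding or the special basis of \cite[Assumption~3.2]{BLDP22}.
\end{remark}

Let $u \mapsto \ell(u)$ be a deterministic square integrable function with values in the dual $(H^s)^*$. The It\^o isometry and Parseval's identity give
\begin{equation}
\label{eq:ito}
\E\bigg[\Big|\int_0^t \ell(u) \dd W(u)\Big|^2\bigg] = \int_0^t \sum_j |\ell(u) e_j|^2 \dd u = \int_0^t \norm[H_q^*]{\ell(u)}^2 \dd u \lesssim \int_0^t \norm[(H^s)^*]{\ell(u)}^2 \dd u.
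\end{equation}
This is the only way in which $q$ enters the analysis.

Let $\tilde v$ be the odd extension of $v$ to $\R$ and $N$ a standard Gaussian variable. The Dirichlet heat semigroup on $\R^+$ is given by
\begin{equation}
\label{eq:reflection}
\delta_x \cU(t) v = \E\big[\tilde v(x + \sqrt{2at}\, N)\big], \quad \text{so that} \quad |\delta_x \cU(t) v| \le \norm[L^\infty]{v} \lesssim \norm[H^s]{v}.
\end{equation}
The process $\inpro[\cH]{\eta}{B}$ equals $\sigma \beta$ for a constant $\sigma \ge 0$ and a standard real-valued Wiener process $\beta$. Evaluated at a point, the mild solution of \eqref{eq:system} is therefore
\begin{align}
\label{eq:Y}
Y(t,x) &= \delta_x \cU(t) Y(0) + \int_0^t \delta_x \cU(t-u) \dd W(u), \\
\label{eq:X}
X(t,x) &= X(0,t+x) + \sigma \int_0^t Y(r,t+x-r) \dd \beta(r).
\end{align}
These formulas make sense under Assumption~\ref{ass:main} alone, and we take them as the definition of $Y$ and $X$. Indeed, $(t,x) \mapsto \delta_x \cU(t) \in (H^s)^*$ is bounded, and continuous for $t > 0$. By \eqref{eq:ito} and dominated convergence, the integrand in \eqref{eq:X} is bounded and continuous in mean square for $r > 0$. It is adapted, and so has a predictable version.

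\section{Numerical approximation}
\label{sec:numerical}

We first study the scheme for the deterministic heat equation. The estimate for the full model then follows from \eqref{eq:ito}.

\subsection{A localized finite element discretization of the heat equation}

Let $V_h^0$ be the span of the hat functions $\chi_l$ at the interior nodes $lh \in (0,D)$, and let $P_h$ be the orthogonal projection of $L^2(0,D)$ onto $V_h^0$. Define $\cA_h$ on $V_h^0$ by $\inpro{\cA_h f}{g} = -a \inpro{f'}{g'}$ for $f,g \in V_h^0$. One backward Euler step is $R := (I - k\cA_h)^{-1}$. For $f \in V_h^0$ and $g \in H^1(0,D)$, direct integration gives
\begin{equation}
\label{eq:stencils}
\begin{split}
\inpro{f}{\chi_l} &= \tfrac{h}{6} \big(f(lh-h) + 4f(lh) + f(lh+h)\big), \\
\inpro{g'}{\chi_l'} &= \tfrac{1}{h} \big(2g(lh) - g(lh-h) - g(lh+h)\big).
\end{split}
\end{equation}
Apply the first identity to $f = P_h v$ at a node where $|f|$ is largest. This gives $\frac{h}{3} \norm[L^\infty]{P_h v} \le |\inpro{v}{\chi_l}| \le h \norm[L^\infty]{v}$, which is the classical bound (cf.\ \cite{C63})
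\begin{equation}
\label{eq:projection}
\norm[L^\infty]{P_h v} \le 3 \norm[L^\infty]{v}.
\end{equation}

We compare the exact solution at $(t,x)$ with the discrete solution at a nearby point $(mk,y)$, where
\begin{equation}
\label{eq:nearby}
t \in (0,T], \quad x \in [0,2T], \quad m \in \N, \quad y \in [0,D], \qquad |t - mk| \le k, \quad |x-y| \le k.
\end{equation}
Allowing the two points to differ makes a separate regularity estimate for $Y$ unnecessary. We begin with a single sine wave.

\begin{lemma}
\label{lem:mode}
Let $\xi = \xi_j$ and $\phi = \phi_j$ for some $j \in \N$. Under \eqref{eq:nearby},
\begin{equation*}
|\delta_y R^m P_h \phi| \lesssim \frac{1}{1+\xi^2 t} \qquad \text{and} \qquad \big|e^{-a\xi^2 t} \phi(x) - \delta_y R^m P_h \phi\big| \lesssim \frac{\omega(\xi)\,\omega(1+\xi)}{1+\xi^2 t}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\lambda := a \xi^2$, $z := h\xi$ and
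\begin{equation*}
\theta := \frac{6(1-\cos z)}{z^2 (2+\cos z)} \in [0,3].
\end{equation*}
Since $\phi(lh-h) + \phi(lh+h) = 2\phi(lh) \cos z$, integration by parts and \eqref{eq:stencils} give
\begin{equation*}
\xi^2 \inpro{\phi}{\chi_l} = \inpro{\phi'}{\chi_l'} = \inpro{(I_h \phi)'}{\chi_l'} = \tfrac{2}{h}(1-\cos z)\phi(lh) = \theta \xi^2 \inpro{I_h \phi}{\chi_l}.
\end{equation*}
Thus $P_h \phi = \theta I_h \phi$ and $\cA_h I_h \phi = -\theta \lambda I_h \phi$, so that
\begin{equation}
\label{eq:exact}
R^m P_h \phi = \theta (1 + k\theta\lambda)^{-m} I_h \phi.
\end{equation}
We have $|I_h \phi| \le 1$ and $t \le (m+1)k \le 2mk$. By Bernoulli's inequality,
\begin{equation*}
|\delta_y R^m P_h \phi| \le \frac{\theta}{1 + \theta \lambda t/2} \le \frac{3}{1 + 3\lambda t/2}.
\end{equation*}
This proves the first bound. As $e^{-\lambda t} \le 1/(1+\lambda t)$, it also proves the second when $\epsilon \xi \ge 1$.

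Now let $\epsilon \xi < 1$, so that $z < 1$ and $k\theta\lambda \le 3a$. As a function of $z \in [-1,1]$, $\theta$ is smooth, even and positive, with value $1$ at $0$. Hence $\theta \gtrsim 1$ and $|\theta - 1| \lesssim \epsilon^2 \xi^2$. Define $\mu$ by $e^{k\mu} = 1 + k\theta\lambda$. From $p/(1+p) \le \log(1+p) \le p$ with $p = k\theta\lambda$, we get
\begin{equation*}
\xi^2 \lesssim \mu \lesssim \xi^2 \quad \text{and} \quad |\lambda - \mu| \le |1-\theta| \lambda + k (\theta\lambda)^2 \lesssim \epsilon^2 \xi^4.
\end{equation*}
Both $\lambda t$ and $\mu mk$ are therefore at least $c \xi^2 t$ for some $c = c(a) > 0$. By the mean value theorem,
\begin{equation*}
|e^{-\lambda t} - e^{-\mu mk}| \le \big(|\lambda - \mu| t + \mu k\big) e^{-c\xi^2 t} \lesssim \epsilon^2 \xi^2 (1+\xi^2 t) e^{-c \xi^2 t}.
\end{equation*}
Since $|\phi'| \le \xi$ and $|\phi - I_h \phi| \le z^2/8$, we also have
\begin{equation*}
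|\phi(x) - \theta I_h \phi(y)| \le k\xi + z^2/8 + |1-\theta| \lesssim \epsilon^2 \xi (1+\xi).
\end{equation*}
By \eqref{eq:exact}, these two estimates combine to
\begin{equation*}
\big|e^{-\lambda t} \phi(x) - \delta_y R^m P_h \phi\big| \lesssim \epsilon^2 \xi (1+\xi) (1+\xi^2 t) e^{-c\xi^2 t} \lesssim \frac{\epsilon \xi \cdot \epsilon(1+\xi)}{1+\xi^2 t}.
\end{equation*}
Here $\epsilon \xi = \omega(\xi)$, and $\epsilon(1+\xi) \le 2\omega(1+\xi)$ because $\epsilon(1+\xi) \le 2$.
\end{proof}

Summing over the waves gives the estimate on which the paper rests.

\begin{proposition}
\label{prop:deterministic}
There is a function $F$ on $(0,T]$ with $\norm[L^2(0,T)]{F} \lesssim \rho$ such that
\begin{equation*}
|\delta_x \cU(t) v - \delta_y R^m P_h w| \le F(t) \norm[H^s]{v}
\end{equation*}
for all $v \in H^s$, $w \in \{v, I_h v\}$ and $t,x,m,y$ satisfying \eqref{eq:nearby}.
\end{proposition}

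\begin{proof}
We may assume that $\norm[H^s]{v} = 1$. The $2D$-periodic function that agrees with $\tilde v$ on $(-D,D)$ has the Fourier series $\sqrt{2/D} \sum_j v_j \phi_j$. Substituting it for $\tilde v$ turns the expectation in \eqref{eq:reflection} into
\begin{equation*}
S := \sqrt{2/D} \sum_j v_j e^{-a\xi_j^2 t} \phi_j(x).
\end{equation*}
Since $0 \le x \le 2T$ and $\IP(|N| \ge b) \le e^{-b^2/2}$ for $b \ge 0$,
\begin{equation}
\label{eq:localization}
|\delta_x \cU(t) v - S| \le 2 \norm[L^\infty]{v}\, \IP\big(|x + \sqrt{2at}\,N| \ge D\big) \lesssim e^{-(D-2T)_+^2/(4aT)} \le \rho.
\end{equation}
The functional $\delta_y R^m P_h$ is continuous on $L^2(0,D)$, so
\begin{equation*}
S - \delta_y R^m P_h w = \sqrt{\frac{2}{D}} \sum_j v_j \big(e^{-a\xi_j^2 t} \phi_j(x) - \delta_y R^m P_h \phi_j\big) + \sqrt{\frac{2}{D}} \sum_j (v_j - w_j)\, \delta_y R^m P_h \phi_j.
\end{equation*}
By Lemma~\ref{lem:sobolev}, $\sum_j \omega(\xi_j)^2 v_j^2 \lesssim \epsilon$ and $\sum_j (v_j-w_j)^2 \lesssim h^{2s}$. Lemma~\ref{lem:mode} and the Cauchy--Schwarz inequality therefore give
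\begin{equation*}
|S - \delta_y R^m P_h w|^2 \lesssim G(t) := \frac{1}{D} \sum_j \frac{\epsilon\, \omega(1+\xi_j)^2 + h^{2s}}{(1+\xi_j^2 t)^2}.
\end{equation*}
We have $\int_0^T (1+\xi^2 t)^{-2} \dd t = T/(1+\xi^2 T) \lesssim (1+\xi)^{-2}$. Comparing a decreasing sum with an integral, we obtain
\begin{align*}
\int_0^T G(t) \dd t &\lesssim \frac{\pi}{D} \sum_j \frac{\epsilon\, \omega(1+\xi_j)^2 + h^{2s}}{(1+\xi_j)^2} \\
&\le \int_1^\infty \big(\epsilon \min(\xi^{-2},\epsilon^2) + h^{2s} \xi^{-2}\big) \dd \xi \le 2\epsilon^2 + h^{2s} \lesssim \rho^2.
\end{align*}
In view of \eqref{eq:localization}, we may take $F$ to be a constant multiple of $\rho + G^{1/2}$.
\end{proof}

\subsection{The fully discrete approximation of the HEIDIH model}

Let $t_i := ik$ and $x_j := jk$. The scheme of \cite{BLDP22} starts from $Y_D^{h,k}(0) = P_h Y(0)$ and $X_D^{h,k}(0,\cdot) = X(0,\cdot)$ and reads
\begin{align*}
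Y_D^{h,k}(t_{i+1}) &= R \big(Y_D^{h,k}(t_i) + P_h I_h (W(t_{i+1}) - W(t_i))\big), \\
X_D^{h,k}(t_{i+1},x_j) &= X_D^{h,k}(t_i,x_{j+1}) + \sigma Y_D^{h,k}(t_i,x_j) (\beta(t_{i+1}) - \beta(t_i)).
\end{align*}
Solving the recursions gives
\begin{align}
\label{eq:Y-discrete}
Y_D^{h,k}(t_i,y) &= \delta_y R^i P_h Y(0) + \sum_{l=0}^{i-1} \int_{t_l}^{t_{l+1}} \delta_y R^{i-l} P_h I_h \dd W(u), \\
\label{eq:X-discrete}
X_D^{h,k}(t_n,x_j) &= X(0,t_n+x_j) + \sigma \sum_{i=0}^{n-1} \int_{t_i}^{t_{i+1}} Y_D^{h,k}(t_i,t_n+x_j-t_{i+1}) \dd \beta(r).
\end{align}
For $t_n,x_j \le T$, the last formula evaluates $Y_D^{h,k}$ only at points of $[0,2T-k] \subset [0,D]$.

\begin{theorem}
\label{thm:main}
Let $T \ge 1$ and let Assumption~\ref{ass:main} hold for some $s \in (1/2,1]$. There is a constant $C < \infty$ such that for all $h,k \in (0,1]$ and $D \ge 2T-k$ with $T/k, D/h \in \N$,
\begin{equation*}
\max_{t_n,x_j \le T} \E\big[|X(t_n,x_j) - X_D^{h,k}(t_n,x_j)|^2\big]^{1/2} \le C \big(k^{1/2} + h^s + e^{-(D-2T)_+^2/(4aT)}\big).
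\end{equation*}
In particular, \eqref{eq:original} holds under the hypotheses of \cite[Theorem~5.8]{BLDP22}.
\end{theorem}

\begin{proof}
Put $\tau := t_n + x_j \le 2T$. By \eqref{eq:X}, \eqref{eq:X-discrete} and the It\^o isometry, the mean square error equals
\begin{equation}
\label{eq:decomposition}
\sigma^2 \sum_{i=0}^{n-1} \int_{t_i}^{t_{i+1}} \E\big[|Y(r,\tau-r) - Y_D^{h,k}(t_i,\tau-t_{i+1})|^2\big] \dd r.
\end{equation}
Fix $i < n$ and $r \in (t_i,t_{i+1})$, and write $x := \tau - r$ and $y := \tau - t_{i+1}$. By \eqref{eq:Y} and \eqref{eq:Y-discrete},
\begin{align*}
Y(r,x) - Y_D^{h,k}(t_i,y) &= \big(\delta_x \cU(r) - \delta_y R^i P_h\big) Y(0) \\
&\quad + \sum_{l=0}^{i-1} \int_{t_l}^{t_{l+1}} \big(\delta_x \cU(r-u) - \delta_y R^{i-l} P_h I_h\big) \dd W(u) \\
&\quad + \int_{t_i}^r \delta_x \cU(r-u) \dd W(u) =: \mathrm{I} + \mathrm{II} + \mathrm{III}.
\end{align*}
If $i \ge 1$, then $|\mathrm{I}| \le F(r) \norm[H^s]{Y(0)}$ by Proposition~\ref{prop:deterministic} with $w = v$. If $i = 0$, then $|\mathrm{I}| \lesssim \norm[H^s]{Y(0)}$ by \eqref{eq:reflection} and \eqref{eq:projection}. In $\mathrm{II}$, condition \eqref{eq:nearby} holds with $t = r-u$ and $m = i-l$. So \eqref{eq:ito} and the same proposition with $w = I_h v$ give $\E[\mathrm{II}^2] \lesssim \int_0^{t_i} F(r-u)^2 \dd u \lesssim \rho^2$. Finally, $\E[\mathrm{III}^2] \lesssim k$ by \eqref{eq:ito} and \eqref{eq:reflection}. Thus \eqref{eq:decomposition} is at most a constant times
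\begin{equation*}
k + \int_0^T \big(F(r)^2 + \rho^2 + k\big) \dd r \lesssim \rho^2,
\end{equation*}
which is the first claim.

For the second, take $s = \min(s_W,1)$, as allowed by Remark~\ref{rem:hypotheses}. Then $k^{1/2} \le k^{s_1}$. We have $h^s \le h^{2s_1}$ if $s_W \ge 1$, and $h^s \le D h^{s_2}$ otherwise. Lastly, $0 \le D+k-2T \le (D-2T)_+ + 1$, and so
\begin{equation*}
e^{-(D-2T)_+^2/(4aT)} \le e^{1/(4aT)} e^{-(D+k-2T)^2/(8aT)}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
The estimate of $\mathrm{II}$ also applies with $r = t_i$ and $y = x \in [0,\min(D,2T)]$. For $Y(0) = 0$, it gives the corresponding bound $\E[|Y(t_i,x) - Y_D^{h,k}(t_i,x)|^2]^{1/2} \lesssim \rho$ for the volatility.
\end{remark}

\section{Discussion and future research}
\label{sec:discussion}

The model, the scheme and the estimate \eqref{eq:original} are due to Benth, Lord, Di Nunno and Petersson \cite{BLDP22}. So is the reduction \eqref{eq:decomposition} of the error in $X$ to an error in $Y$. Their localization estimate, which adapts arguments of Candil \cite{C22}, uses the method of images, and \eqref{eq:localization} is a condensed form of the same idea. Lord and Petersson \cite{LP22} later analyzed noise interpolation for semilinear equations on polyhedra. They measure the error in $L^2$, where the integrands are no longer functionals, and they too use entropy numbers.

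Pointwise error bounds based on the eigenfunctions of a discrete Laplacian appear in the work of Gy\"ongy \cite{G99} on finite differences with space-time white noise. Walsh \cite{W05} treats finite elements for the same noise. Closest to our method is the paper of Millet and Morien \cite{MM05} on finite differences with Riesz kernels. They identify the error with a time integrated norm, determined by the covariance, of a difference of Green functions, as in \eqref{eq:ito}. They deal with the correlation between sine modes by Abel summation.

In our proof, that correlation is handled by the second bound of Lemma~\ref{lem:sobolev}. It is a $K$-functional estimate in the sense of real interpolation \cite{BL76}, while the first bound of the lemma is a standard scaling argument, cf.\ \cite{DS80}. Functions in $H_q$ need not vanish at $0$ or $D$, so $\sum_j \xi_j v_j^2$ can diverge however smooth they are. The weight $\omega(\xi_j)^2$, tuned to the scale of the discretization, avoids this divergence. That is why the endpoint rates come at no extra cost.

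Formula \eqref{eq:exact} uses the uniform mesh and the constant diffusivity, both of which are part of the setting of \cite{BLDP22}. General meshes would need a substitute for Lemma~\ref{lem:mode}. We have not revisited the results of \cite{BLDP22} on covariance kernels and Sobolev regularity, since the error estimate does not need them. The approximation of the variant with $\eta$ replaced by $Y(t)/\norm[\cH]{Y(t)}$, proposed in \cite{BLDP22}, is also not covered by our argument.

\begin{thebibliography}{99}

\bibitem{BLDP22}
F.~E. Benth, G.~Lord, G.~Di~Nunno, and A.~Petersson.
The heat modulated infinite dimensional Heston model and its numerical approximation.
arXiv:2206.10166, 2022.

\bibitem{BS18}
F.~E. Benth and I.~C. Simonsen.
The Heston stochastic volatility model in Hilbert space.
\emph{Stoch. Anal. Appl.}, 36:733--750, 2018.

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
\emph{Interpolation Spaces: An Introduction}.
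Springer, 1976.

\bibitem{C22}
D.~J.-M. Candil.
\emph{Localization errors of the stochastic heat equation}.
PhD thesis, EPFL, 2022.

\bibitem{C63}
Z.~Ciesielski.
Properties of the orthonormal Franklin system.
\emph{Studia Math.}, 23:141--157, 1963.

\bibitem{CLT94}
M.~Crouzeix, S.~Larsson, and V.~Thom\'ee.
Resolvent estimates for elliptic finite element operators in one dimension.
\emph{Math. Comp.}, 63:121--140, 1994.

\bibitem{DPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{DS80}
T.~Dupont and R.~Scott.
Polynomial approximation of functions in Sobolev spaces.
\emph{Math. Comp.}, 34:441--463, 1980.

\bibitem{G99}
I.~Gy\"ongy.
Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II.
\emph{Potential Anal.}, 11:1--37, 1999.

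\bibitem{HT94}
D.~Haroske and H.~Triebel.
Entropy numbers in weighted function spaces and eigenvalue distributions of some degenerate pseudodifferential operators I.
\emph{Math. Nachr.}, 167:131--156, 1994.

\bibitem{K24}
S.~Karbach.
Heat modulated affine stochastic volatility models for forward curve dynamics.
arXiv:2409.13070, 2024.

\bibitem{LP22}
G.~Lord and A.~Petersson.
Piecewise linear interpolation of noise in finite element approximations of parabolic SPDEs.
arXiv:2210.11102, 2022.

\bibitem{MM05}
A.~Millet and P.-L. Morien.
On implicit and explicit discretization schemes for parabolic SPDEs in any dimension.
\emph{Stochastic Process. Appl.}, 115:1073--1106, 2005.

\bibitem{W05}
J.~B. Walsh.
Finite element methods for parabolic stochastic PDE's.
\emph{Potential Anal.}, 23:1--43, 2005.

\end{thebibliography}

\end{document}
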